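\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cone}{\widehat{G/P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}
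\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}

\title{Cox rings and flag varieties for del Pezzo\\ surfaces with $ADE$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Batyrev's correspondence between del Pezzo surfaces and flag
varieties to all complex del Pezzo surfaces $X$ of degree $2\leq d\leq5$ with
$ADE$ singularities. The Cox rings of the smoothings of $X$ have a canonical
flat limit, which is the ring of functions on a torsor under the centralizer
of a regular nilpotent element. We prove that this ring is a quotient of the
homogeneous coordinate ring of the minuscule flag variety of type $E_{9-d}$.
\end{abstract}

\section{Introduction}

Simply-laced Lie groups enter the theory of surfaces through two
constructions. The first is local. By the work of Brieskorn, Grothendieck and
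Slodowy \cite{Bri}\cite{Sl}, an $ADE$ singularity and its deformations appear
in a transversal slice inside the Lie algebra of the same type. The second is
global. The lines on a smooth del Pezzo surface of degree $d=9-r$, with
$4\leq r\leq7$, are the weights of a minuscule representation $V$ of a
reductive group $G$ of type $E_{r}$, where $E_{4}=A_{4}$ and $E_{5}=D_{5}$.
Batyrev conjectured that the universal torsor of the surface embeds in the
affine cone $\cone\subset V$ over the closed orbit in $\PP(V)$, so that the
Cox ring is a quotient of $\CC[\cone]$. This was proved by Skorobogatov
\cite{Sk} for $d=5$, by Popov for $d=4$ (see \cite{BP}), by Derenthal
\cite{Der} for $d=3,2$, and uniformly by Serganova-Skorobogatov
\cite{SS1}\cite{SS2}. Other smooth surfaces are treated in
\cite{LZ}\cite{SS3}\cite{Z}.

This paper concerns the case in which both constructions are present. Let $X$
be a del Pezzo surface of degree $d=9-r$ with $ADE$ singularities, and let
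\[
\pi:Y\rightarrow X
\]
be its minimal resolution, with exceptional curves $C_{1},\cdots,C_{n}$. When
$n>0$, neither of the usual rings is a flat limit of the graded Cox rings of
nearby smooth surfaces. The dimension of $\Cox(X)$ is too small by $n$. In
$\Cox(Y)$ each $C_{i}$ gives a generator of anticanonical degree zero, so this
ring is not a graded quotient of $\CC[\cone]$ either. Moreover, the universal
torsor of $Y$ does not descend to $X$. Friedman-Morgan \cite{FM} and
Chen-Leung \cite{CL} obtained bundles which do descend by enlarging the torus
to a reductive group, and Derenthal-Hoffmann \cite{DH} did so in one-parameter
degenerations. We show that the universal torsor itself has a limit, once the
torus is allowed to degenerate to a non-reductive group, and that Batyrev's
conjecture holds for this limit.

The limit can be defined without Lie theory. Let $X^{0}$ be the smooth locus
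of $X$. Since $p_{g}=q=0$, we have
$H^{1}(X^{0},O)=\bigoplus_{p}H_{p}^{2}(O_{X})$, where $p$ runs over the
singular points. Let $Q_{p}\subset H_{p}^{2}(O_{X})$ be the subspace killed by
the Jacobian ideal of $p$. It is dual to the Tjurina algebra, so
$Q:=\bigoplus_{p}Q_{p}$ has dimension $n$.

\begin{definition}
\label{def}Let $J:=\Hom(\Cl(X),\CC^{\ast})\times Q^{\ast}$, where $Q^{\ast}$
is regarded as an additive group. Let $\cT\rightarrow X^{0}$ be the $J$-torsor
whose class in
\[
H^{1}(X^{0},J)=\Hom(\Cl(X),\Pic(X^{0}))\times\Hom(Q,H^{1}(X^{0},O))
\]
is given by the identity and the inclusion. We put $R(X):=H^{0}(\cT,O)$, and
grade it by the anticanonical degree on $\Cl(X)$.
\end{definition}

The ring of $Q^{\ast}$-invariants in $R(X)$ is $\Cox(X)$. If $X$ is smooth,
then $\cT$ is the universal torsor and $R(X)=\Cox(X)$.

\begin{theorem}
\label{thm1}$($Proposition \ref{higgs} and \S 6$)$

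Let $X$ be a complex del Pezzo surface of degree $2\leq d\leq5$ with $ADE$
singularities, and let $\cX\rightarrow S$ be its semiuniversal deformation.
Let $H\subset G$ be the reductive subgroup of maximal rank whose simple roots
are the $C_{i}$.

$(i)$ $J$ is the centralizer in $H$ of a regular nilpotent element.

$(ii)$ $J$ extends to a smooth commutative group scheme $\cJ\subset H\times S$,
and $\cT$ extends to a $\cJ$-torsor $\cT_{S}$ over the smooth locus of $\cX/S$.
On every smooth geometric fiber these are the N\'{e}ron-Severi torus and the
universal torsor.

$(iii)$ The graded pieces of $\cR:=H^{0}(\cT_{S},O)$ are finite free over $S$,
and the formation of $\cR$ commutes with every base change. Thus $R(X)$ is a
flat limit of the Cox rings in any smoothing of $X$, and it has the same
Hilbert function as they do.
\end{theorem}

\begin{theorem}
\label{thm2}$($Proposition \ref{section}, Proposition \ref{onto} and \S 6$)$

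Under the same assumptions,

$(i)$ $R(X)$ is a normal domain generated in degree one, and
$R(X)_{1}\cong V^{\ast}$.

$(ii)$ There is a $J$-equivariant surjection of graded rings
\[
\CC[\cone]\longrightarrow R(X).
\]
It extends to a $\cJ$-equivariant closed embedding
$\Spec\cR\subset\cone\times S$.

$(iii)$ $\cT$ is open in $\Spec R(X)$. Hence $X^{0}$ is the quotient of a
locally closed subvariety of $G/P$ by a free action of $J/\CC^{\ast}$.
\end{theorem}

\begin{remark}
There is no condition on the configuration of $ADE$ singularities. In
particular, $H$ need not be a Levi subgroup of $G$. We do not treat degree
one, since our proofs use that $V$ is minuscule.
\end{remark}

\begin{example}
If $d=5$, then $\Spec R(X)$ and $\cone$ both have dimension $7$. So $R(X)$ is
the Pl\"{u}cker ring of $Gr(2,5)$ for every $X$, and only the subgroup $J$
depends on the singularities.

The cubic surface with an $E_{6}$ singularity contains a single line, and the
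Cox ring of its resolution is a hypersurface ring \cite{HT}. Here $H=G$ and
$J=\CC^{\ast}\times\CC^{6}$. The ring $R(X)$ has $27$ generators, as for a
smooth cubic, and $X^{0}$ is the quotient by $\CC^{6}$ of an $8$-dimensional
subvariety of the Cayley plane.
\end{example}

The proof has three steps. We first glue the Slodowy slices at the singular
points to an $H$-bundle with a Higgs field $\theta$ over $\cX$. The torsor
$\cT_{S}$ consists of the frames in which $\theta$ has Kostant's normal form.
We then show that the cohomology of the associated vector bundles does not
jump at $X$, which gives flatness. Finally we study the bundle $\fL$
associated with $V$. It is built from the possibly reducible $(-1)$-curves of
$Y$, as in \cite{CL}. We find a section of $\fL$ with values in $\cone$ whose
coordinates generate $R(X)$. Because the whole semiuniversal family is
available, the only local computation needed to construct this section is at
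an $A_{1}$ point.

Several ingredients come from earlier work. Regular centralizers are due to
Kostant \cite{K1}, and their use for Higgs fields is as in Ng\^{o} \cite{N}.
The filtrations in \S 3 are modelled on those by Andersen-Jantzen sheaves on
the nilpotent cone (see \cite{Bez}). The use of coordinatewise products of
points of the torsor in \S 4 is an idea of Serganova-Skorobogatov \cite{SS2}.
Restriction of the bundles to an anticanonical curve, used in \S 5, is central
in \cite{FM}. A different link between del Pezzo surfaces and subregular
slices was found by Grojnowski and Shepherd-Barron \cite{GS}.

Section 2 constructs the bundle and its Higgs field. Section 3 computes the
cohomology of the representation bundles. The section of $\fL$ is constructed
in section 4, and multiplication by it is studied in section 5. Section 6
completes the proofs of the two theorems.

Notations: we work over $\CC$ and write $K=K_{Y}$ and $\deg\mu=-K\cdot\mu$. A
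class $\mu$ is $\pi$-nef if $\mu\cdot C_{i}\geq0$ for all $i$. For standard
facts on $Y$ we refer to \cite{Dem}.

\section{$ADE$ bundles with Higgs fields}

\subsection{Root systems and groups}

In $\Lambda:=\Pic(Y)$ we consider
\[
\Phi:=\{\alpha\mid\alpha^{2}=-2,\ \alpha\cdot K=0\},\qquad
I:=\{l\mid l^{2}=l\cdot K=-1\}.
\]
Since $4\leq r\leq7$, we have $|l\cdot\alpha|\leq1$. For distinct
$l,l^{\prime}\in I$ we have $l\cdot l^{\prime}\in\{0,1,2\}$, and the value $2$
occurs only when $r=7$ and $l+l^{\prime}=-K$. A \emph{conic class} is a class
$c$ with $c^{2}=0$ and $\deg c=2$. It is a sum of two elements of $I$ in
exactly $r-1$ ways. We write $h,e_{1},\cdots,e_{r}$ for a standard basis of
$\Lambda$.

Let $\Phi_{X}\subset\Phi$ be the root system with base $\{C_{i}\}$. Its
positive roots $\Phi_{X}^{+}$ are the effective roots, and we denote its Weyl
group by $W_{X}$. Every $W_{X}$-orbit in $\Lambda$ contains a unique $\pi$-nef
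class. The $\pi$-nef elements of $I$ are the irreducible $(-1)$-curves.

Let $G$ be the reductive group with maximal torus
$T=\Hom(\Lambda,\CC^{\ast})$, roots $\Phi$, and
$\langle\mu,\alpha^{\vee}\rangle=-\mu\cdot\alpha$. The representation $V$ with
weights $I$ is faithful, and the degree defines a central subgroup
$\CC^{\ast}$ acting on $V$ by scalars. Let $T\subset B\subset H\subset G$ be
the connected subgroups with roots $\Phi_{X}^{+}$ and $\Phi_{X}$ respectively.
The center of $H$ is $\Hom(\Cl(X),\CC^{\ast})$. As an $H$-module, $V$ has one
minuscule summand for each irreducible $(-1)$-curve $l$, and $\CC_{l}$ is a
$B$-quotient of that summand.

Let $\g=\bigoplus_{p}\g_{p}$ be the Lie algebra of the derived group of $H$.
Let $\chi:\g\rightarrow\fc=\prod_{p}\fc_{p}$ be the adjoint quotient, and let
$\kappa:\fc\rightarrow\g$ be a Kostant section with $\kappa(0)\in\Lie B$. By
\cite{K1}, $\chi$ is flat and its smooth locus is the set $\g^{reg}$ of
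regular elements. The centralizer of $\kappa$ in $H\times\fc$ is a smooth
commutative group scheme, and $H\times\fc\rightarrow\g^{reg}$ is a torsor
under it. The centralizer of $\kappa(0)$ lies in $B$, and is the product of
the center of $H$ and a vector group of dimension $n$.

\subsection{$ADE$ singularities}

Fix a singular point $p$, and let $X_{p}^{\times}$ be the punctured spectrum
of $\widehat{O}_{X,p}$. Let $\Sigma_{p}\subset\g_{p}$ be a Slodowy slice at a
subregular nilpotent element. By \cite{Bri}\cite{Sl}, the map
$\Sigma_{p}\rightarrow\fc_{p}$ is a semiuniversal deformation of $(X,p)$, and
the Springer resolution of its central fiber is the minimal resolution. After
applying an automorphism of $\g_{p}$, we may assume that each $C_{i}$ over $p$
is a line of type $C_{i}$ in $H/B$. Then $H\times^{B}\CC_{\mu}$ has degree
$\mu\cdot C_{i}$ on $C_{i}$.

We map $\Sigma_{p}\times\prod_{p^{\prime}\neq p}\fc_{p^{\prime}}$ to $\g$,
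using $\kappa$ on the other factors, and call this map $\theta_{p}$. It is
transversal to the adjoint orbits.

\begin{lemma}
\label{local}The centralizer of $\kappa(0)$ can be identified with $J$ in such
a way that, for every $p$, the torsor
$\{g\in H\mid\Ad(g)\kappa(0)=\theta_{p}\}$ over $X_{p}^{\times}$ is isomorphic
to the restriction of $\cT$.
\end{lemma}

\begin{proof}
The line bundle associated with this torsor and a character $\mu$ of $B$
extends to the local resolution with degrees $\mu\cdot C_{i}$. The singularity
is rational, so this line bundle is the restriction of $O(\mu)$. As the units
on $X_{p}^{\times}$ form a divisible group, this identifies the part of the
torsor belonging to the center of $H$.

The unipotent part is given by a linear map
$\mathfrak{j}^{\ast}\rightarrow H^{1}(X_{p}^{\times},O)=H_{p}^{2}(O_{X})$,
where $\mathfrak{j}$ is the centralizer of $\kappa(0)$ in $\g_{p}$. We must
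show that it is an isomorphism onto $Q_{p}$. At a regular nilpotent point
$y\in\Sigma_{p}$, the fiber of the Atiyah bundle is
$\{\zeta\in\g_{p}\mid[\zeta,y]\in T_{y}\Sigma_{p}\}$. The Killing form maps it
to $T_{y}^{\ast}\Sigma_{p}$. This map sends the gradients of the basic
invariants, which form a basis of the centralizer of $y$, to their
differentials. On the quotient it induces the isomorphism between the tangent
and cotangent spaces of the surface given by the Kirillov-Kostant form
$\omega$. So the Atiyah sequence is isomorphic to the conormal sequence of
$X_{p}^{\times}$ in $\Sigma_{p}$.

Let $\xi\in H^{1}(X_{p}^{\times},O)$ be the image of a vector in
$\mathfrak{j}^{\ast}=T_{0}\fc_{p}$. By the above, $d\xi$ corresponds under
$\omega$, up to sign, to the Kodaira-Spencer class of this vector. The space
$T_{0}\fc_{p}$ of first order deformations injects into
$H^{1}(X_{p}^{\times},T_{X})$ \cite{Sch}, so our map is injective.

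Every $b\in\widehat{O}_{X,p}$ lifts to the deformation. Hence
$d\xi\wedge db=0$ in $H^{1}(X_{p}^{\times},\Omega^{2})$. The residue on this
group vanishes on exact classes, as one sees by pulling back to
$\CC^{2}\setminus0$. Therefore
\[
\mathrm{Res}(\xi\,da\wedge db)=\pm\mathrm{Res}(a\,d\xi\wedge db)=0\qquad
\text{for all }a,b\in\widehat{O}_{X,p}.
\]
The product of $\omega$ with the Jacobian ideal is the image of the K\"{a}hler
$2$-forms. The singularity is quasi-homogeneous, so contraction with the Euler
field writes each such form as a sum of forms $da\wedge db$. By local duality,
the Jacobian ideal kills $\xi$. Finally, $\dim\mathfrak{j}=\dim Q_{p}$.
\end{proof}

\subsection{Bundles over the semiuniversal family}

We take $S$ to be the spectrum of a complete local ring, with maximal ideal
$\mathfrak{m}$. The family $\cX\rightarrow S$ is projective because $-K_{X}$
is ample. There are no local-to-global obstructions to deforming $X$
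\cite[Proposition 3.1]{HP}, so the map $S\rightarrow\fc$ which induces the
deformations of the singular points is formally smooth. Put
$\g_{S}:=\g\times_{\fc}S$, and let $\cJ\subset H\times S$ be the centralizer
of the section $\kappa:S\rightarrow\g_{S}$.

\begin{proposition}
\label{higgs}There are a principal $H$-bundle $\cP\rightarrow\cX$ and a smooth
equivariant $S$-morphism $\theta:\cP\rightarrow\g_{S}$ such that
$\cT_{S}:=\theta^{-1}(\kappa(S))$ is a $\cJ$-torsor over the smooth locus of
$\cX/S$ with closed fiber $\cT$.
\end{proposition}

\begin{proof}
Let $\cX_{k}$ be the reduction of $\cX$ modulo $\mathfrak{m}^{k+1}$. On its
completion at $p$ we take the trivial $H$-bundle with the section $\theta_{p}$
of its adjoint bundle. Away from $p$, this pair is induced by a $\cJ$-torsor.

We extend $\cT$ successively to the smooth loci of the $\cX_{k}$, together
with isomorphisms to these local torsors. The case $k=0$ is Lemma \ref{local}.
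Since $H^{1}(X,O)=H^{2}(X,O)=0$, the local cohomology sequence gives
\[
H^{2}(X^{0},O)=0,\qquad
H^{1}(X^{0},O)\cong\bigoplus_{p}H^{1}(X_{p}^{\times},O).
\]
Tensor these groups with $\Lie J\otimes\mathfrak{m}^{k}/\mathfrak{m}^{k+1}$.
The first equality shows that the torsor lifts from order $k-1$ to order $k$.
The second shows that the lift can be chosen isomorphic, as a lift, to the
given local ones.

Formal gluing \cite{MB} now gives compatible $H$-bundles on the $\cX_{k}$, with
sections of their adjoint bundles. By Grothendieck's existence theorem they
come from a pair $(\cP,\theta)$ on $\cX$, and $\theta$ maps $\cP$ to $\g_{S}$.

On the closed fiber, $\theta$ is smooth over $X^{0}$ by homogeneity, and over
each $p$ by transversality. Both $\cP$ and $\g_{S}$ are flat over $S$, so
$\theta$ is smooth along the closed fiber. The locus where it is not smooth is
the preimage of a closed subset of $\cX$, which is empty by properness. It
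follows that $\theta$ is regular exactly over the smooth locus of $\cX/S$, and
$\cT_{S}$ is a $\cJ$-torsor there.
\end{proof}

For an $H$-module $U$ we write $E_{U}:=\cP\times^{H}U$, and we put
$\fL:=E_{V}$. We use the same symbols for restrictions and pullbacks.

\subsection{Simultaneous resolution}

Let $\mathfrak{t}=\g\cap\Lie T$ and $\tS:=S\times_{\fc}\mathfrak{t}$. This is a
regular local scheme with $\tS/W_{X}=S$, and each $\alpha\in\Phi_{X}^{+}$ is a
function cutting out a regular divisor on it. Let $\cY\subset\cP/B$ be the
locus where $\theta$ lies in $\Lie B$. Since $\theta$ is smooth,
Grothendieck's simultaneous resolution \cite{Sl} shows that
$\cY\rightarrow\tS$ is a simultaneous minimal resolution of $\cX\times_{S}\tS$.
Its closed fiber is $Y$.

Over $\cY$ the bundle $\cP$ reduces to $B$, so each $\mu\in\Lambda$ gives a
line bundle $L_{\mu}$. On $Y$ it agrees with $O(\mu)$ outside the $C_{i}$ and
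has the same degrees on the $C_{i}$. Hence $L_{\mu}|_{Y}\cong O(\mu)$. In
particular, $\fL|_{Y}$ has a filtration with quotients $O(l)$ for $l\in I$,
and it is trivial on every $C_{i}$, like the bundles of \cite{CL}.

At a geometric point of $\tS$ where no root vanishes, the fiber is a smooth
del Pezzo surface, and the $L_{\mu}$ identify its Picard lattice with
$\Lambda$. There $\theta$ is regular semisimple, so it reduces the $B$-bundle
further to $T$. This identifies $\cJ$ with $T$, the torsor $\cT_{S}$ with the
universal torsor, and $\fL$ with $\bigoplus_{l\in I}L_{l}$.

\section{Cohomology of representation bundles}

We write $h^{i}(\mu)$ for the dimension of $H^{i}(L_{\mu})$ on the geometric
generic fiber. It is invariant under the Weyl group. For a $\pi$-nef class
$\mu$ we put $\nabla_{\mu}:=\pi_{\ast}O(\mu)$, and we recall that
$R^{1}\pi_{\ast}O(\mu)=0$.

\begin{lemma}
\label{line}Suppose $\lambda\cdot\alpha\geq-1$ for all
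$\alpha\in\Phi_{X}^{+}$, and let $\mu$ be the $\pi$-nef class in
$W_{X}\lambda$. Then $R\pi_{\ast}O(\lambda)\cong\nabla_{\mu}$ and
$h^{0}(Y,O(\lambda))=h^{0}(\lambda)$. If $\deg(K-\lambda)<0$, then also
$h^{1}(Y,O(\lambda))=h^{1}(\lambda)$.
\end{lemma}

\begin{proof}
If $\lambda\cdot C_{i}=-1$, then $\lambda-C_{i}$ is the reflection of
$\lambda$ in $C_{i}$. It satisfies the same hypothesis, because this
reflection permutes $\Phi_{X}^{+}\setminus\{C_{i}\}$. The cokernel of
$O(\lambda-C_{i})\rightarrow O(\lambda)$ is $O_{C_{i}}(-1)$, which has no
cohomology. Repeating this step proves the first assertion.

We prove $h^{0}(Y,O(\mu))=h^{0}(\mu)$ by induction on the degree. If $\mu$ is
not effective, this follows from semicontinuity. If $\mu$ is nef, it follows
from the vanishing of higher cohomology. Otherwise $\mu\cdot l<0$ for an
irreducible $(-1)$-curve $l$, which is a fixed component of $|\mu|$. Whenever
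some $C_{i}$ has $\mu\cdot C_{i}=0$ and $l\cdot C_{i}=1$, it is a fixed
component of $|\mu-l|$, and we replace $l$ by $l+C_{i}\in I$. This process
stops. The final class $l$ still has $\mu\cdot l<0$, and $\mu-l$ is $\pi$-nef
because $l\cdot C_{i}\leq1$ for all $i$. Hence
\[
h^{0}(Y,O(\mu))=h^{0}(Y,O(\mu-l))=h^{0}(\mu-l)=h^{0}(\mu).
\]
For the last assertion, $H^{2}$ vanishes on both surfaces by Serre duality,
and the Euler characteristics agree.
\end{proof}

\begin{proposition}
\label{coh}$(i)$ Let $U=V^{\otimes a}\otimes V^{\ast\otimes b}$ and let $\mu$
be $\pi$-nef. Then $E_{U}\otimes\nabla_{\mu}$ has a filtration on $X$ with one
quotient $\nabla_{\lambda}$ for each weight $\nu$ of $U$, counted with
multiplicity, where $\lambda$ is the $\pi$-nef class in $W_{X}(\mu+\nu)$.
Moreover,
\[
h^{0}(X,E_{U}\otimes\nabla_{\mu})=\sum_{\nu}h^{0}(\mu+\nu).
\]

$(ii)$ For every finite dimensional $H$-module $U$ and every $i$, we have
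$h^{i}(X,E_{U})=\sum_{\nu}h^{i}(\nu)$. The module $H^{0}(\cX,E_{U})$ is free
and its formation commutes with every base change.
\end{proposition}

\begin{proof}
On $Y$, the bundles $\fL(\mu)$ and $\fL^{\ast}(\mu)$ are filtered by the line
bundles $O(\mu\pm l)$, to which Lemma \ref{line} applies. Pushing forward
gives the filtration for $V$ and $V^{\ast}$. Since $I$ is $W_{X}$-stable,
induction on $a+b$ gives it in general. It yields the inequality $\leq$ in
$(i)$, and semicontinuity on $\cY$ yields the opposite inequality.

As $V$ is faithful, every irreducible $H$-module is a summand of one of these
tensor products. Semicontinuity for each summand, together with equality for
the sum, proves $(ii)$ for $i=0$. Serre duality gives the case $i=2$, because
$\omega_{X}$ is associated with the character $K$ of $H$. The Euler
characteristic gives the case $i=1$. The last assertion is cohomology and base
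change over the reduced scheme $S$.
\end{proof}

\section{Minuscule representations and sections of $\fL$}

\subsection{Equations of the flag variety}

Write $v=(v_{l})_{l\in I}$ for coordinates in a weight basis of $V$. Let $c$
be a conic class, with decompositions $c=l_{i}+l_{i}^{\prime}$. Up to a
scalar, the ideal of $\cone$ contains exactly one quadric of the form
\[
q_{c}(v)=\sum_{i=1}^{r-1}\varepsilon_{i}v_{l_{i}}v_{l_{i}^{\prime}},
\]
and all the $\varepsilon_{i}$ are nonzero (see \cite[\S 1]{SS2}).

\begin{lemma}
\label{quadrics}$(i)$ A vector $v$ with no zero coordinate lies in $\cone$ if
$q_{c}(v)=0$ for all conic classes $c$.

$(ii)$ An element $a\in(\CC^{\ast})^{I}$ lies in $T$ if and only if, for every
$c$, the product $a_{l_{i}}a_{l_{i}^{\prime}}$ is independent of $i$.
\end{lemma}

\begin{proof}
$(i)$ Fix $l\in I$. By the description of the big cell, a unique point of
$\cone$ has the same coordinates $v_{m}$ as $v$ for all $m$ with
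$m\cdot l\leq0$. If $m\cdot l=1$, the equation $q_{l+m}=0$ determines $v_{m}$
from these. When $r=7$ there remains the class $l^{\ast}=-K-l$. Its coordinate
is determined by $q_{l^{\ast}+m}=0$ for any $m$ with $m\cdot l=0$.

$(ii)$ The stated equations determine all the coordinates of $a$ from those at
the basis $e_{1},\cdots,e_{r},h-e_{1}-e_{2}$ of $\Lambda$. Indeed, the conic
classes $h-e_{i}$ give the coordinates with $l\cdot h=1$. If $l\cdot h=2$ or
$3$, choose $j$ with $l\cdot e_{j}=1$. Then the conic class $l+e_{j}$ has
another decomposition whose two members have smaller intersection with $h$.
\end{proof}

\subsection{Smooth surfaces}

The following lemma is a form of the result on products in \cite[\S 2]{SS2}.
We give a direct proof.

\begin{lemma}
\label{smooth}On a smooth del Pezzo surface of degree $9-r$ over an
algebraically closed extension of $\CC$, the equations $x_{l}$ of the lines in
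the Cox ring can be scaled so that
\begin{equation}
\sum_{i=1}^{r-1}\varepsilon_{i}(x_{l_{i}}x_{l_{i}^{\prime}})^{r-3}=0
\qquad\text{for every conic class }c. \label{power}
\end{equation}
If $P_{1},\cdots,P_{r-4}$ are points of the universal torsor at which no
$x_{l}$ vanishes, then $(x_{l}(P_{1})\cdots x_{l}(P_{r-4})\,x_{l})_{l\in I}$
takes values in $\cone$.
\end{lemma}

\begin{proof}
The $u_{i}=x_{l_{i}}x_{l_{i}^{\prime}}$ are $r-1$ pairwise independent vectors
in the two dimensional space $H^{0}(O(c))$. So their $(r-3)$-th powers satisfy
a unique linear relation, and all its coefficients are nonzero. The first
assertion says that these coefficients, divided by the $\varepsilon_{i}$ and
taken up to a scalar for each $c$, lie in the image of a fixed homomorphism of
tori. This is a closed condition on the $r$ points blown up in $\PP^{2}$.
Seven general points lie on a cuspidal cubic, so we may assume that the
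surface contains an irreducible cuspidal curve $D\in|-K|$.

Let $z$ be an affine coordinate on the smooth locus of $D$. Each line $l$
meets $D$ at a smooth point $z=t(l)$. The function $t$ is linear on $\Lambda$,
so $t\in\Lie T$. It is regular, because every root is a difference of two
disjoint lines. Trivialize the torsor over the smooth locus of $D$, and scale
$x_{l}$ so that it restricts to $z-t(l)$. Then $u_{i}$ restricts to
$(z-m)^{2}-\delta_{i}^{2}$, where $m=t(c)/2$ and $\delta_{i}=t(l_{i})-m$.
Restriction is injective on $H^{0}(O(c))$. Hence it suffices to find $b\in V$
with no zero coordinate such that, for every $c$,
\begin{equation}
\sum_{i}\varepsilon_{i}b_{l_{i}}b_{l_{i}^{\prime}}\delta_{i}^{2k}=0\qquad
(0\leq k\leq r-3). \label{moments}
\end{equation}
We can then multiply $x_{l}$ by an $(r-3)$-th root of $b_{l}$.

Let $f\in\Lie G$ be a sum of nonzero root vectors for the simple roots
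$e_{j}-e_{j+1}$ and $h-e_{1}-e_{2}-e_{3}$. Let $N$ be the corresponding maximal
unipotent subgroup and $N^{-}$ its opposite. The basis vector $v_{0}$ of weight
$e_{r}$ is fixed by $N^{-}$. Write $t+f=\Ad(g)t$ with $g\in N$, and put
$b=g^{-1}v_{0}$. Then
\[
(t-m)^{k}b=g^{-1}(t+f-m)^{k}v_{0}.
\]
For $k\leq r-3$, the vector $(t+f-m)^{k}v_{0}$ lies in the sum of the weight
spaces of $e_{r},\cdots,e_{3}$. This subspace is the closure of the orbit of
$v_{0}$ under a subgroup $SL_{r-2}$, so it lies in $\cone$. Therefore
$q_{c}((t-m)^{k}b)=0$, which is (\ref{moments}).

For $w$ in the Weyl group of $G$, write $wt+f=\Ad(g_{w})wt$ with $g_{w}\in N$.
By Kostant's slice theorem \cite[Theorem 1.2]{K2}, we also have
$wt+f=\Ad(g^{\prime})(t+f)$ with $g^{\prime}\in N^{-}$. The element
$g_{w}^{-1}g^{\prime}g$ represents $w$, and sends $b$ to $g_{w}^{-1}v_{0}$,
whose $e_{r}$-coordinate is $1$. So $b_{w^{-1}e_{r}}\neq0$ for all $w$. This
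proves (\ref{power}).

Polarizing (\ref{power}) gives
$\sum_{i}\varepsilon_{i}u_{i}(P_{1})\cdots u_{i}(P_{r-4})u_{i}=0$. The last
assertion now follows from Lemma \ref{quadrics}.
\end{proof}

\subsection{Singular surfaces}

\begin{definition}
A section of $\fL$ over $\cX$ is admissible if its image in $H^{0}(Y,O(l))$ is
nonzero for every irreducible $(-1)$-curve $l$.
\end{definition}

By Lemma \ref{line}, $H^{1}(Y,O(l))=0$ for all $l\in I$. Together with
Proposition \ref{coh}, this shows that admissible sections exist.

Consider the algebra $A:=(O(\tS)^{I})^{W_{X}}$ of equivariant families
$(a_{l})_{l\in I}$. Broer's theorem \cite{Bro} says that restriction
\[
(\CC[\g]\otimes U)^{H}\rightarrow(\CC[\mathfrak{t}]\otimes U^{T})^{W_{X}}
\]
is bijective if no weight of $U$ is twice a root. This applies to $U=\End V$,
since $(l-l^{\prime})^{2}\geq-6$. Pulling back by $\theta$, we obtain an action
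of $A$ on $\fL$ over $\cX$, in which $(a_{l})$ acts on the summand $L_{l}$ of
the generic fiber by $a_{l}$. The units of $A$ preserve admissibility.

\begin{proposition}
\label{section}There is an admissible section $s$ of $\fL$ which, as a map
$\cP\rightarrow V$, takes values in $\cone$.
\end{proposition}

\begin{proof}
Take any admissible section $s^{0}$, and let $s_{l}^{0}$ be its components
over the generic point of $\tS$. Choose sections $P_{0},\cdots,P_{r-4}$ of
$\cX\rightarrow S$ through general points of $X^{0}$. They lift to $\cY$, and
we trivialize the $B$-bundle along them. On the geometric generic fiber, Lemma
\ref{smooth} gives nonzero scalars $a=(a_{l})$ such that $as^{0}$ takes values
in $\cone$, namely
\[
a_{l}s_{l}^{0}=x_{l}(P_{1})\cdots x_{l}(P_{r-4})\,x_{l}.
\]
We are free to multiply $a$ by a point of $T$. We will show that it can then
be taken in $A^{\times}$.

\emph{Step one: a formula for $a$ modulo $T$.} Fix a conic class $c$. Let $y$
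be a coordinate on the base of its pencil with $y(P_{0})=\infty$, and let
$y_{i}$ be its value on the fiber $l_{i}+l_{i}^{\prime}$. Put
$\rho_{i}=\varepsilon_{i}s_{l_{i}}^{0}(P_{0})s_{l_{i}^{\prime}}^{0}(P_{0})$.
The linear relation among the $(y-y_{i})^{r-3}$ has coefficients
$1/\prod_{k\neq i}(y_{i}-y_{k})$. So (\ref{power}) gives
\begin{equation}
a_{l_{i}}a_{l_{i}^{\prime}}=\mathrm{const}\cdot
\frac{\prod_{j=1}^{r-4}(y(P_{j})-y_{i})}{\rho_{i}\prod_{k\neq i}(y_{i}-y_{k})},
\label{formula}
\end{equation}
with a constant independent of $i$. By Lemma \ref{quadrics}, these equations
determine the class $\gamma$ of $a$ in the torus $\mathbb{G}_{m}^{I}/T$. They
depend only on the cone, $s^{0}$ and the $P_{j}$, which are defined over $S$.
Hence $\gamma$ is defined over the function field of $\tS$ and is
$W_{X}$-invariant.

\emph{Step two: $\gamma$ is regular on $\tS$.} We show that the fraction in
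(\ref{formula}) is a unit. By invariance we may assume that $c$ is $\pi$-nef,
and therefore nef on $Y$. Then $L_{c}$ defines a morphism
$\cY\rightarrow\PP^{1}\times\tS$, and we choose $y$ over $\tS$. The $y_{i}$
are regular, and the numerator is a unit because the $P_{j}$ are general. It
remains to compute the order of the denominator at a prime $\mathfrak{p}$ of
height one.

For an irreducible $(-1)$-curve $l$, the projection $\fL\rightarrow L_{l}$
takes a unit value on $s^{0}(P_{0})$. Applying $W_{X}$, we obtain for every
$l\in I$ a linear form on $P_{0}^{\ast}\fL\otimes O(\tS)$ which is proportional
to the $l$-th component and takes a unit value on $s^{0}(P_{0})$. Consequently
$s_{l}^{0}(P_{0})$ is a unit at $\mathfrak{p}$ whenever the $l$-th component is
a regular and surjective linear form at $\mathfrak{p}$.

If no root vanishes at $\mathfrak{p}$, this holds for all $l$. The fiber is a
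smooth del Pezzo surface, so the $y_{i}-y_{k}$ are units too.

Otherwise $\mathfrak{p}=(\alpha)$ for a unique $\alpha\in\Phi_{X}^{+}$. Over
the local ring at $\mathfrak{p}$, a unipotent element of $B$ conjugates
$\theta(P_{0})$ to $t+uf_{\alpha}$. Here $t:\tS\rightarrow\mathfrak{t}$ is the
projection and $f_{\alpha}$ is a root vector. The coefficient $u$ is a unit
because $\theta(P_{0})$ is regular. In this frame, the $l$-th component of a
vector $v$ is
\[
v_{l}\quad\text{if }l\cdot\alpha\geq0,\qquad\qquad
v_{l}+\frac{\text{unit}}{\alpha}\,v_{l-\alpha}\quad\text{if }l\cdot\alpha=-1.
\]
Thus $s_{l}^{0}(P_{0})$ has order $0$ in the first case and order $-1$ in the
second.

The fiber of $\cY$ at $\mathfrak{p}$ has exactly one $(-2)$-curve, of class
$\alpha$. If $c\cdot\alpha>0$, then no two singular fibers of the pencil come
together. Also no $l_{i}$ or $l_{i}^{\prime}$ has intersection $-1$ with
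$\alpha$, so the denominator is a unit. If $c\cdot\alpha=0$, then exactly two
singular fibers come together, say those with indices $i$ and $k$. They form a
chain $l+\alpha+l^{\prime}$, and the two decompositions of $c$ are
$(l,l^{\prime}+\alpha)$ and $(l+\alpha,l^{\prime})$. So $\rho_{i}$ and
$\rho_{k}$ have order $-1$, and the other $\rho_{j}$ are units.

In this last case, contracting the $(-2)$-curve gives a family of conics,
whose equation near the node is
\[
z_{1}z_{2}=(y-y_{i})(y-y_{k}).
\]
The locus where this family of surfaces is not smooth over the base is defined
by $z_{1}=z_{2}=2y-y_{i}-y_{k}=(y_{i}-y_{k})^{2}=0$. Since $\theta$ is smooth,
the family is also smoothly equivalent to the $\mathfrak{sl}_{2}$ family
$z_{1}z_{2}=z_{3}^{2}-\alpha^{2}$. Comparing the two loci shows that
$y_{i}-y_{k}$ has order $1$. Hence the denominator is again a unit.

\emph{Step three: $\gamma$ lifts to $A^{\times}$.} The group
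$O(\tS)^{\times}$ is equivariantly the product of $\CC^{\ast}$ and a uniquely
divisible group. On the second factor we can lift and then average over
$W_{X}$. On the first, choose any lift $\bar{a}\in(\CC^{\ast})^{I}$. If
$w_{i}$ is the reflection in $C_{i}$, then $w_{i}(\bar{a})/\bar{a}$ lies in $T$
and is trivial on every $l$ with $l\cdot C_{i}=0$. These classes generate
$C_{i}^{\perp}$. Indeed, all roots are conjugate, and for the root
$e_{1}-e_{2}$ a basis is
\[
e_{3},\cdots,e_{r},\quad h-e_{1}-e_{2},\quad h-e_{3}-e_{4}.
\]
Hence $w_{i}(\bar{a})/\bar{a}$ has the form
$\mu\mapsto\zeta_{i}^{\mu\cdot C_{i}}$. The $C_{i}$ are linearly independent,
so there is $\tau\in T$ with $\tau(C_{i})=\zeta_{i}$ for all $i$. Then
$\bar{a}/\tau$ is invariant.

We may therefore take $a\in A^{\times}$. The section $s=as^{0}$ is admissible.
It takes values in the closed set $\cone$ on the generic fiber, and so
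everywhere.
\end{proof}

\section{Multiplication by an admissible section}

Fix an admissible section $s$. For $\mu\in\Lambda$, let
\[
M_{\mu}:=\text{the image of }s:H^{0}(Y,\fL^{\ast}(\mu))\rightarrow
H^{0}(Y,O(\mu)).
\]
Note that $H^{0}(Y,O(\nu))\cdot M_{\mu}\subset M_{\mu+\nu}$. This section
proves the following statement.

\begin{proposition}
\label{onto}If $\mu$ is $\pi$-nef and $\deg\mu>0$, then
$M_{\mu}=H^{0}(Y,O(\mu))$.
\end{proposition}

\subsection{Quotient bundles of $\fL$}

Given a $\pi$-nef class $\mu$, add to it a small general ample real class, and
order $I$ by the intersection numbers with this sum. In this section
$l_{1},l_{2},l_{3}$ denote the three smallest elements. Thus
\begin{equation}
\mu\cdot l_{1}\leq\mu\cdot l_{2}\leq\mu\cdot l_{3}\leq\mu\cdot l\qquad
\text{for all other }l\in I. \label{order}
\end{equation}
They are pairwise orthogonal. In a standard basis adapted to the Weyl chamber,
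they are $e_{r},e_{r-1},e_{r-2}$, except that $l_{3}$ may be $h-e_{1}-e_{2}$
when $r=4$.

Adding an effective root moves a class up in this order. So for $k\leq3$ there
is a quotient bundle $\fL_{k}$ of $\fL|_{Y}$, filtered by
$O(l_{1}),\cdots,O(l_{k})$. If $l_{j}$ is not $\pi$-nef, it is the sum of an
earlier element and a $(-2)$-curve. The difference of two $(-2)$-curves is
never a root. It follows that $\{l_{1},l_{2},l_{3}\}$ is a disjoint union of
chains
\[
l,\quad l+C,\quad l+C+C^{\prime}
\]
of length at most three, where $l$ is an irreducible $(-1)$-curve and
$C,C^{\prime}$ are $(-2)$-curves. Different chains belong to different
$H$-summands of $V$, so $\fL_{3}$ is the direct sum of the bundles of the
chains. Two consecutive members of a chain give an extension which is trivial
as a bundle on the corresponding $(-2)$-curve, since it comes from the
standard representation of $SL_{2}$. This extension therefore does not split.

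\begin{lemma}
\label{nowhere}The image of $s$ in $\fL_{2}$ vanishes nowhere on $Y$.
\end{lemma}

\begin{proof}
If $l_{2}$ is irreducible, the two components of the image vanish on the
disjoint curves $l_{1}$ and $l_{2}$. Otherwise $\fL_{2}$ is a nonsplit
extension of $O(l_{1})$ by $O(l_{2})$. The image of $s$ is nonzero outside
$l_{1}$. On $l_{1}$ it is a section of $O(l_{2})|_{l_{1}}\cong O_{\PP^{1}}$. If
this section were zero, dividing by the equation of $l_{1}$ would split the
extension.
\end{proof}

\subsection{Restriction to an anticanonical curve}

In this subsection $\mu$ is nef and nonzero, so $\deg\mu\geq2$. We assume that
it is not of the form $mc$ with $c$ a conic class and $m\geq2$.

\begin{lemma}
\label{vanish}$H^{1}(Y,\fL_{3}^{\ast}(\mu+K))=0$.
\end{lemma}

\begin{proof}
Put $\nu=\mu-l_{j}$ with $j\leq3$. By Lemma \ref{line}, it suffices to prove
$h^{1}(K+\nu)=0$ on a smooth del Pezzo surface. This holds if $\nu$ is nef and
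big, a conic class, or a line. We check that there is no other possibility.

Suppose $\nu\cdot l<0$ for some $l\in I$, that is,
$0\leq\mu\cdot l<l_{j}\cdot l$. Then $l$ is not one of $l_{1},l_{2},l_{3}$, so
$\mu\cdot l_{j}\leq\mu\cdot l$. If $l_{j}\cdot l=1$, then $\mu$ is orthogonal
to the conic class $l+l_{j}$. By the Hodge index theorem and our assumption,
$\mu=l+l_{j}$, so $\nu=l$. If $l_{j}\cdot l=2$, then $l+l_{j}=-K$, so
$\deg\mu=2$ and $\mu\cdot l_{j}=1$. A nef class of degree two is a conic class
or $-K$. A conic class would have $\mu\cdot l_{j}=0$ by (\ref{order}). Hence
$\mu=-K$ and again $\nu=l$.

Suppose $\nu$ is nef and not big, so $\nu=mc$ with $m\geq1$. Put
$k=c\cdot l_{j}$. Then $\mu\cdot l_{j}=mk-1\geq0$, so $k\geq1$. Each of the
$r-1\geq3$ decompositions of $c$ contains a class $l$ with
$\mu\cdot l=l_{j}\cdot l\leq k/2$. By (\ref{order}), $mk-1\leq k/2$. Hence
$m=1$.
\end{proof}

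\begin{lemma}
\label{elliptic}For every smooth $D\in|-K|$, the restriction
$M_{\mu}\rightarrow H^{0}(D,O(\mu))$ is surjective.
\end{lemma}

\begin{proof}
Put $F=\fL_{3}|_{D}$. By Lemma \ref{vanish}, it suffices to show that
$s:H^{0}(F^{\ast}(\mu))\rightarrow H^{0}(O_{D}(\mu))$ is surjective.

The bundle $F$ is semistable of slope one. For a $(-2)$-curve $C$, the map
$H^{1}(Y,O(C))\rightarrow H^{1}(D,O(C))$ is injective, since
$H^{1}(Y,O(K+C))=0$. So the consecutive extensions in each chain remain
nonsplit on $D$. The first members of different chains are disjoint curves,
which meet $D$ at different points. It follows that the only maps from $F$
onto line bundles of degree one are the projections to $O_{D}(l)$, where $l$
is the first member of a chain. By admissibility, none of them kills $s$.

If our map is not surjective, then by Serre duality
$H^{1}(O_{D}(-\mu))\rightarrow H^{1}(F(-\mu))$ has a kernel. This gives a
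nonzero map $O_{D}(\mu)\rightarrow F/O_{D}s$, whose target is locally free by
Lemma \ref{nowhere}. The preimage in $F$ of its image has rank two and degree
$\deg\mu\geq2$, and it contains $s$. By semistability, the quotient of $F$ by
this subsheaf is a line bundle of degree one. This is a contradiction.
\end{proof}

\subsection{The anticanonical class}

\begin{lemma}
\label{anti}$M_{-K}=H^{0}(Y,O(-K))$.
\end{lemma}

\begin{proof}
Suppose first that $d\geq3$. By Lemma \ref{nowhere}, the Koszul complex of $s$
on $X$ is exact. So it suffices to show that
\[
H^{1}(X,(\wedge^{2}\fL^{\ast})(-K))=0,\qquad
H^{2}(X,(\wedge^{3}\fL^{\ast})(-K))=0.
\]
By Proposition \ref{coh} we may check this on a smooth surface. There
$h^{1}(-K-l-l^{\prime})=0$, because $-K$ is very ample and the union of two
distinct lines is linearly normal. Also
$h^{2}(-K-l-l^{\prime}-l^{\prime\prime})=0$, because the Serre dual class has
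degree $3-2d<0$.

Now let $d=2$. The family $\cX$ has an equation $w^{2}=f$, where $f$ is a
ternary quartic over $S$. Suppose that the lemma fails. By Lemma
\ref{elliptic}, $M_{-K}$ is then a pencil with no smooth member. So it is the
pencil of lines through a singular point $o$ of the branch curve of $X$.

Let $\mathcal{F}\rightarrow S$ be the scheme of pairs $(\ell,q)$, where $\ell$
is a line in $\PP^{2}$ and $q\in H^{0}(\ell,O(2))$ satisfies $q^{2}=f|_{\ell}$.
Its geometric points are the lines on the fibers of $\cX$. It is finite over
$S$, and it is defined by five equations in a smooth $S$-scheme of relative
dimension five. Hence it is flat of degree $56$. The analogous scheme over the
space of all quartics is smooth, being an affine bundle over the space of
pairs $(\ell,q)$. Deformations of the quartic give a versal deformation of
$X$, so $\mathcal{F}$ is regular. Both $O(\mathcal{F})$ and $A$ are thus the
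normalization of $O(S)$ in the algebra of the $56$ generic lines, and
$A=O(\mathcal{F})$.

The $A$-module $\Gamma=H^{0}(\cX,\fL^{\ast}(-K))$ has generic rank one and is
free over $O(S)$. The same holds for its $O(S)$-dual $\Gamma^{\ast}$. Since $A$
is regular and semilocal, $\Gamma^{\ast}$ is free of rank one over $A$. Let
$\beta\in A\otimes H^{0}(\cX,O(-K))$ be an equation of the universal line
$\ell$, with coefficients generating the unit ideal. Contraction with $s$ is
an element of $\Gamma^{\ast}\otimes H^{0}(\cX,O(-K))$. On the generic fiber,
its $l$-th component is a multiple of $x_{l}x_{-K-l}$, which is the equation
of the bitangent under $l$. So this element equals $g\beta$ for some
$g\in\Gamma^{\ast}$.

We claim that $g$ generates $\Gamma^{\ast}$. The maximal ideals of $A$
correspond to the irreducible $(-1)$-curves $l$ of $Y$. At each of them, the
socle of $\Gamma\otimes_{O(S)}\CC$ is one dimensional, because
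$\Gamma^{\ast}\cong A$. It is therefore spanned by the nonzero section of the
subbundle $O(-K-l)\subset\fL^{\ast}(-K)$. By admissibility, this section has
nonzero contraction with $s$. So $g$ does not vanish on it, and the claim
follows.

By assumption, $g\beta(o)=0$ on the closed fiber. Hence $\beta(o)=0$ there.
This means that the whole closed fiber $\mathcal{F}_{0}$, as a scheme, consists
of lines through $o$. Choose affine coordinates with origin $o$ in which these
lines are $z\mapsto(z,az)$. Write
\[
f|_{\ell}=f_{2}(a)z^{2}+f_{3}(a)z^{3}+f_{4}(a)z^{4},\qquad
q=q_{0}+q_{1}z+q_{2}z^{2}.
\]
The ring $O(\mathcal{F}_{0})$ is generated by $a,q_{0},q_{1},q_{2}$, and
$q_{0}^{2}=0$. Modulo $q_{0}$ we have
\[
q_{1}^{2}=f_{2},\qquad2q_{1}q_{2}=f_{3},\qquad q_{2}^{2}=f_{4}.
\]
So $O(\mathcal{F}_{0})/(q_{0})$ is spanned by $1,q_{1},q_{2}$ over
$\CC[a]/(f_{3}^{2}-4f_{2}f_{4})$. The polynomial $f_{3}^{2}-4f_{2}f_{4}$ has
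degree at most $6$. It is nonzero, because the branch curve is reduced and has
multiplicity at most three at $o$. Therefore $\mathcal{F}_{0}$ has length at
most $2\cdot3\cdot6=36$. Its length is $56$, a contradiction.
\end{proof}

\begin{proof}
(of Proposition \ref{onto}) We use induction on $\deg\mu$, and we may assume
that $\mu$ is effective. If $\mu$ is not nef, some irreducible $(-1)$-curve $l$
is a fixed component of $|\mu|$. Then the subbundle
$O(\mu-l)\subset\fL^{\ast}(\mu)$ already gives all sections of $O(\mu)$. If
$\mu=mc$ with $c$ a nef conic class and $m\geq2$, we use
$H^{0}(O(mc))=S^{m}H^{0}(O(c))$ and the result for $c$. The case $\mu=-K$ is
Lemma \ref{anti}.

In the remaining cases Lemma \ref{elliptic} applies. The kernel of restriction
to $D$ is the product of $H^{0}(Y,O(\mu+K))$ with the equation of $D$. The
class $\mu+K$ is $\pi$-nef and nonzero. If its degree is positive, this kernel
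lies in $M_{\mu}$ by induction. Otherwise the kernel is zero by Lemma
\ref{line}.
\end{proof}

\section{Proof of main results}

\begin{proof}
(of Theorem \ref{thm1}) Parts $(i)$ and $(ii)$ follow from Lemma \ref{local},
Proposition \ref{higgs} and \S 2.4. For $(iii)$, we have
\[
O(\cP)=\bigoplus_{U}U^{\ast}\otimes H^{0}(\cX,E_{U}),
\]
where $U$ runs over the irreducible $H$-modules. By Proposition \ref{coh}, the
formation of this ring commutes with every base change to an affine
$S$-scheme $S^{\prime}$.

The map $H\times S^{\prime}\rightarrow\g_{S^{\prime}}$ given by conjugating
$\kappa$ is flat, and the pullback of $\cP_{S^{\prime}}$ along it is
$H\times\cT_{S^{\prime}}$. By flat base change,
\[
\CC[H]\otimes O(\cT_{S^{\prime}})=O(\cP_{S^{\prime}})\otimes
_{O(\g_{S^{\prime}})}O(H\times S^{\prime}).
\]
Restricting to the identity of $H$ gives
\begin{equation}
O(\cT_{S^{\prime}})=O(\cP_{S^{\prime}})\otimes_{O(\g_{S^{\prime}}),\,\kappa
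}O(S^{\prime}). \label{reduction}
\end{equation}
So the formation of $\cR$ commutes with every base change. Applying this to
square-zero extensions, we get $\cR\otimes M=H^{0}(\cT_{S},O\otimes M)$ for
every $O(S)$-module $M$. The right side is left exact in $M$, since $\cT_{S}$
is flat over $S$. Hence $\cR$ is flat.

Each graded piece $\cR_{k}$ has finite rank, because on the geometric generic
fiber it is a graded piece of the Cox ring of a smooth del Pezzo surface. By
flatness, $\cR_{k}/\mathfrak{m}\cR_{k}$ has finite dimension. The scheme
$\cT_{S}$ is integral and noetherian with nonempty closed fiber, so $\cR_{k}$
is $\mathfrak{m}$-adically separated by Krull's theorem. As $O(S)$ is
complete, $\cR_{k}$ is finitely generated, and hence free.
\end{proof}

\begin{proof}
(of Theorem \ref{thm2}) Write $R=R(X)$. By Theorem \ref{thm1}, we have
$R_{k}=0$ for $k<0$, $R_{0}=\CC$ and $\dim R_{1}=|I|=\dim V$. In particular,
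the smooth variety $\cT$ is connected, so $R$ is a normal domain.

Let $s$ be the section in Proposition \ref{section}. Its restriction to
$\cT_{S}$ is a $\cJ$-equivariant map to $\cone$, which gives a graded
homomorphism $\CC[\cone]\otimes O(S)\rightarrow\cR$. We show that this is
surjective.

Let $U=V^{\otimes a}\otimes V^{\ast\otimes b}$ with $k=a-b>0$. By Proposition
\ref{coh}, $E_{U}$ has a filtration on $X$ with quotients $\nabla_{\mu}$, where
$\deg\mu=k$. Tensor this filtration with $\fL^{\ast}$. By the formula for
$h^{0}$ in that proposition, taking global sections is exact on both
filtrations. So the associated graded map of the contraction
\[
s:H^{0}(X,\fL^{\ast}\otimes E_{U})\rightarrow H^{0}(X,E_{U})
\]
is a direct sum of maps
$H^{0}(Y,\fL^{\ast}(\mu))\rightarrow H^{0}(Y,O(\mu))$. These are surjective by
Proposition \ref{onto}, so the contraction is surjective.

By (\ref{reduction}), $R_{k}$ is spanned by the restrictions to $\cT$ of the
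coordinates of sections of such bundles $E_{U}$. We have just shown that these
lie in the ideal generated by the coordinates of $s$. By induction on $k$, the
coordinates of $s$ generate $R$. Comparing dimensions gives
$R_{1}\cong V^{\ast}$. Nakayama's lemma, applied in each degree, gives
surjectivity over $S$. This proves $(i)$ and $(ii)$.

Finally, $\cT$ is closed in $\cP|_{X}$, and $\cP|_{X}$ is affine over the
$\CC^{\ast}$-bundle of the ample line bundle $-K_{X}$. So $\cT$ is
quasi-affine, and $\cT\rightarrow\Spec R$ is an open embedding. The group $J$
acts freely on $\cT$ with quotient $X^{0}$, and its subgroup $\CC^{\ast}$ acts
on $V$ by scalars. This proves $(iii)$.
\end{proof}

\end{document}
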